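# Risk-averse sellers in general auctions: optimal universal mechanisms and the failure of Bulow–Klemperer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sundararajan and Yan asked for truthful auctions that are good for every risk-averse seller at once, and obtained ratio 1/8 for identical items and i.i.d. regular bidders. We prove that such auctions exist, with ratio above 0.399, in every downward-closed environment with independent regular bidders. For all matroids we obtain the optimal ratio 1/2. When values are small relative to revenue, the ratio tends to 1 for matroids and for divisible goods, without regularity. We also disprove their conjectured risk-averse Bulow–Klemperer theorem. With $n$ bidders and $2\le k\le n$ items, the number of extra bidders needed is $\Theta(n)$, rather than $k$.

## 1. Results

### Model

There are $n$ bidders with independent values $V_i\ge0$ satisfying $x\Pr[V_i\ge x]\to0$ as $x\to\infty$. The sets of bidders that can be served form a downward-closed family. We delete bidders who can never be served.

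*Truthful* means deterministic, dominant-strategy incentive compatible and ex post individually rational, with nonnegative payments. A *utility* is a nondecreasing concave function $u$ with $u(0)=0$.

Let $\mathrm{OPT}>0$ be Myerson's optimal expected revenue. By Jensen's inequality, no mechanism has expected utility above $u(\mathrm{OPT})$, even if it is randomized and only Bayesian incentive compatible. Call a mechanism **$\rho$-universal** if
$$E\,u(\mathrm{Rev})\ge\rho\,u(\mathrm{OPT})\quad\text{for every utility }u.$$
Such a mechanism is a universal $\rho$-approximation in the sense of [SY].

### Previous results

These are the best results I know. I could not search the literature, so attributions other than to [SY] are from memory.

- For i.i.d. regular bidders, Sundararajan and Yan [SY] obtain ratio $1/2$ with unlimited supply and $1/8$ with $k$ items. They prove ratio $(n-k)/4n$ for VCG, and $1-1/n$ when $k=1$. They show that $1/2$ cannot be beaten even with one bidder.
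- They show that VCG with $k$ extra bidders earns a quarter of the optimal utility, and all of it when $k=1$. They conjecture that it earns all of it for every $k$, as it does for a risk-neutral seller [BK].
- Bhalgat, Chakraborty and Khanna [BCK] give constant-factor approximations for multi-unit auctions when the utility is known.
- Eső and Futó [EF] remove all revenue risk, but give up dominant strategies and ex post individual rationality.

### New results

**Theorem 1 (universal mechanisms).** Let the values be regular, not necessarily identically distributed.

(a) In every matroid environment, capping each value at $\mathrm{OPT}$ and running Myerson's auction for the capped values is $1/2$-universal.

(b) In every downward-closed environment, some truthful mechanism is $(1-1/e)^2$-universal.

The constant in (a) is optimal by the one-bidder bound of [SY].

**Theorem 2 (risk vanishes in large markets).** Let the values have arbitrary distributions on $[0,B]$.

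(a) In a matroid environment, Myerson's auction with lexicographic tie-breaking is $\big(1-\frac12\sqrt{B/\mathrm{OPT}}\big)$-universal.

(b) Suppose goods are divisible, with allocations in any compact, convex, downward-closed set $K\subseteq[0,1]^n$. Then some truthful mechanism is $\big(1-4(B/\mathrm{OPT})^{1/4}\big)$-universal.

Part (b) also covers every indivisible environment if risk-neutral bidders may buy lotteries. Individual rationality then holds at every value profile, but before the lottery is drawn.

For $k\le n$, let $\Delta(n,k)$ be the least $j$ with the following property. For every regular i.i.d. distribution and every utility, $k$-item VCG with $n+j$ bidders has at least the expected utility of every truthful $k$-item mechanism with $n$ bidders. The conjecture of [SY] is that $\Delta(n,k)\le k$.

**Theorem 3 (the conjecture is false).** There is an absolute constant $c>0$ such that
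$$cn\le\Delta(n,k)\le 11n\qquad\text{for all }2\le k\le n.$$
When $n/k$ exceeds an absolute constant, the lower bound holds already for values uniform on $[0,1]$.

Finally, [SY] single out the problem of finding the optimum for a known utility. We determine it up to a constant factor, without regularity.

**Theorem 4 (known utility).** Take any downward-closed environment and any continuous nonzero utility $u$. Put $u_T(x)=\min\{u(x),\,xu(T)/T\}$, and let $M(T)$ be the optimal expected revenue for the values $u_T(V_i)$. The equation $M(T)=u(T)$ has a solution $T^*>0$. The optimal expected utility of a truthful mechanism lies between $0.24\,u(T^*)$ and $2u(T^*)$.

The main obstacle is that one bid can change every winner's price, so standard concentration inequalities do not apply to revenue. They do apply to virtual surplus, but Myerson's identity equates only the two expectations. We give three ways to transfer distributional bounds from virtual surplus to revenue: conditioning, rounding and regularization.

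## 2. Preliminaries

**Quantiles.** For $q\in(0,1]$, let $v_i(q)=\max\{x:\Pr[V_i\ge x]\ge q\}$. This function is nonincreasing and left-continuous. Let $R_i(q)=qv_i(q)$ and $R_i(0)=0$. *Regular* means that $R_i$ is concave.

A bid $x$ receives the quantile $q_i=\Pr[V_i>x]+\xi_i\Pr[V_i=x]$, where the $\xi_i$ are independent uniform coins. The $q_i$ are then independent and uniform, and $V_i=v_i(q_i)$ almost surely. For any fixed coins, the following *threshold rule* is truthful: serve $i$ if and only if $q_i<\tau_i(q_{-i})$, at price $v_i(\tau_i)$.

**One inequality suffices.** Every utility satisfies $u(x)\ge u(T)\min(x,T)/T$. So a mechanism is $\rho$-universal if
$$E\min(\mathrm{Rev},\mathrm{OPT})\ge\rho\,\mathrm{OPT}.\tag{1}$$
This is a single expectation. Any coins in our constructions can therefore be fixed, giving deterministic mechanisms.

**Virtual values.** Let $\varphi_i\ge0$ be the right derivative of the least concave nondecreasing majorant of $R_i$. Let $W(z)$ be the maximum of $\sum_{i\in S}z_i$ over feasible $S$. Myerson's theorem [M] states that $\mathrm{OPT}=E\,W(\varphi)$, and that a threshold rule attains it. By the definition of $\varphi_i$,
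$$E(\varphi_i-c)^+=\max_q\,(R_i(q)-cq)\qquad(c\ge0).\tag{2}$$
Write $v_i^T,R_i^T,\varphi_i^T$ for the same objects for the capped value $\min(V_i,T)$.

**Score auctions.** A *score* is a bounded nonincreasing function $\psi_i\ge0$ of $q_i$. The score auction selects a feasible set of positive-score bidders with the largest total score $\Psi=W(\psi)$. Ties are broken lexicographically, as if $i$'s score were raised by an infinitesimal $\epsilon^i$.

Fix $q_{-i}$. The best set containing $i$ does not depend on her score, so the selected set is the same whenever it contains her. The quantiles at which she is selected form a *level interval*, meaning $\{\psi_i>c\}$ with $c\ge0$ or $\{\psi_i\ge c\}$ with $c>0$. Its right endpoint is her threshold $\tau_i$.

Call $\psi_i$ **$T$-calibrated** if $\psi_i\le T$ and
$$\frac1\tau\int_0^\tau\psi_i=v_i^T(\tau)$$
whenever $\tau>0$ is the right endpoint of a level interval. The score $\varphi_i^T$ is $T$-calibrated. Indeed, the majorant has an extreme point at such a $\tau$, so it touches the upper semicontinuous function $R_i^T$ there.

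We write $P=\sum_{i\text{ wins}}v_i^T(\tau_i)$ for the sum of capped prices. Thus $P\le\mathrm{Rev}$.

## 3. Four lemmas

In a matroid, revenue is a conditional expectation of virtual surplus, and so is less risky.

**Lemma 5 (conditioning).** In a matroid environment with $T$-calibrated scores, $E\min(P,t)\ge E\min(\Psi,t)$ for every $t$.

*Proof.* The auction runs the greedy algorithm. Fix an independent set $S$ and the quantiles $q_{-S}$. Greedy selects $S$ exactly when both of the following hold:

- Every member of $S$ has positive score.
- For each $j\notin S$ with positive score, $S+j$ contains a circuit, and all other members of that circuit precede $j$ in the greedy order.

These conditions constrain each $q_i$, $i\in S$, separately. So the event is empty or is a product of level intervals $J_i$.

If one winner $i$ moves outside $J_i$, the selected set changes, and hence no longer contains her. Thus $\tau_i$ is the right endpoint of $J_i$. Conditional on the selected set $S$ and on $q_{-S}$, each winner's quantile is uniform on $J_i$. Calibration gives
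$$E[\Psi\mid S,q_{-S}]=P.$$
Apply Jensen's inequality. ∎

Outside matroids this product structure fails. We instead round so that each winner's price is bounded by a multiple of her score. The grid is geometric in *revenue*, rather than in price.

**Lemma 6 (rounding).** Fix a bidder, a cap $T$ and $\lambda>1$. For each offset $\sigma\in[0,1)$ there is a $T$-calibrated step score $\psi$ such that:

(i) If $\tau$ is the right endpoint of a level interval and $q<\tau$, then $\psi(q)\ge(1-1/\lambda)\,v^T(\tau)$.

(ii) For all $c\ge0$, $\ \lambda^{-1}E(\varphi^T-c)^+\le E(\psi-c)^+\le E(\varphi^T-c)^+$.

(iii) If $\lambda=e$ and $\sigma$ is uniform, the factor $\lambda^{-1}$ in (ii) improves, on average over $\sigma$, to $1-1/e$.

*Proof.* For each $g=\lambda^{j+\sigma}\le\max R^T$ with $j\in\mathbb Z$, let $q_g$ be the least $q$ with $R^T(q)\ge g$. Left-continuity gives $R^T(q_g)=g$.

Let $C$ be the least concave nondecreasing function above the origin and the points $(q_g,g)$, and let $\psi$ be its right derivative. The points accumulate only at the origin. So $C$ is piecewise linear on $(0,1]$, and every piece of positive slope ends at one of the points. Also $C(q)\le Tq$. This proves calibration.

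If a piece ends at $(q_g,g)$, it starts at height at most $g/\lambda$. Its slope is therefore at least $(1-1/\lambda)g/q_g=(1-1/\lambda)v^T(q_g)$. This proves (i), since $\psi$ is nonincreasing.

We have $E(\psi-c)^+=\max_q(C(q)-cq)$, which gives the upper bound in (ii).

For the lower bounds, let $q$ maximize $R^T(q)-cq$. We may assume the maximum is positive. Let $g=\theta R^T(q)$ be the largest grid value not exceeding $R^T(q)$. Then $q_g\le q$, so $q_g=g/v^T(q_g)\le\theta q$. Hence
$$g-cq_g\ge\theta\,(R^T(q)-cq).$$
Always $\theta\ge1/\lambda$. In case (iii), $E\theta=\int_0^1e^{-s}ds=1-1/e$. ∎

The next lemma is a relative of the Poisson-type lower-tail bounds for self-bounding functions [BLM]. It compares two different families of variables, which lets it absorb the effects of capping and rounding.

**Lemma 7 (lower tail).** Let $Z_i\in[0,1]$ be independent, and let $X_i\ge0$ be independent and integrable. Suppose that for all $i$ and all $s\ge0$,
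$$e^s\,E\big(Z_i-(1-e^{-s})\big)^+\ge E(X_i-s)^+.\tag{3}$$
Then $E(1-W(Z))^+\le e^{-E\,W(X)}$.

*Proof.* Take $X$ independent of $Z$, and put $y_i=-\ln(1-Z_i)\in[0,\infty]$. Since $(1-\sum_SZ_i)^+\le\prod_S(1-Z_i)$, we have $(1-W(Z))^+\le e^{-W(y)}$. Condition (3) says exactly that
$$E\,e^{-(y_i-s)^+}\le1-E(X_i-s)^+.$$

Let $H_j=E_X\,W(X_1,\dots,X_j,y_{j+1},\dots,y_n)$. Then $H_0=W(y)$ and $H_n=E\,W(X)$, so it suffices to show $Ee^{-H_{j-1}}\le Ee^{-H_j}$.

Fix $y_{j+1},\dots,y_n$. If one is infinite, both sides vanish. Otherwise, as a function of its $j$th argument $z$, $W$ has the form $A+(z-s)^+$. Here $A$ and $s$ depend on $X_1,\dots,X_{j-1}$, and $s\ge0$ by downward closure. Jensen's inequality gives
$$E_{y_j}e^{-H_{j-1}}\le e^{-EA}\,E_{s,y_j}e^{-(y_j-s)^+}\le e^{-EA}\big(1-E(X_j-s)^+\big)\le e^{-H_j}.\qquad∎$$

Call a bidder **$T$-light** if $R(q)\le T\Pr[V\ge T]$ whenever $v(q)>T$. In particular, a value bounded by $T$ is $T$-light.

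**Lemma 8.** (a) For a $T$-light bidder, (3) holds with $Z=\varphi^T/T$ and $X=\varphi/T$.

(b) For a regular bidder, let $q^*$ maximize $R$, and put $p^*=v(q^*)$ and $r=R(q^*)$. If $p^*\le T$, she is $T$-light. If $0<p\le p^*$, then $\Pr[V\ge p]\ge r/(p+r)$.

*Proof.* (a) Scale so that $T=1$, and put $c=1-e^{-s}\le s$. By (2), we must show, for every $q$, that
$$q(v(q)-s)\le e^s\max_{q'}(R^T(q')-cq').$$
If $v(q)\le1$, compare with $q'=q$, noting that the maximum is nonnegative. Otherwise take $q'=\Pr[V\ge1]$. The right side is then at least $e^sq'(1-c)=q'\ge R(q)$.

(b) Suppose $p^*\le T<v(q)$. By continuity, $v(q')=T$ for some $q'\in(q,q^*]$. Concavity gives $R(q)\le R(q')=Tq'\le T\Pr[V\ge T]$.

For the second claim, put $q=r/(p+r)$. It suffices to show $v(q)\ge p$. This is clear if $q\le q^*$. Otherwise concavity gives $R(q)\ge r(1-q)=pq$. This last argument is from [SY]. ∎

## 4. Proof of Theorem 1

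Given a cap $T$, call bidder $i$ *heavy* if $p_i^*>T$. The other bidders are $T$-light. Let $\mu$ be the optimal revenue from them alone. Since $E\varphi_i=r_i$,
$$\mathrm{OPT}\le\mu+\sum_{i\text{ heavy}}r_i.\tag{4}$$

### Matroids

Use the scores $\varphi_i^T$. By Lemma 8(b), a heavy bidder has score $T$ with probability at least $r_i/(T+r_i)$, and in that event $\Psi\ge T$. Also, $\Psi$ is at least the best total score of the light bidders, to which Lemmas 7 and 8(a) apply. Independence and (4) give
$$E(1-\Psi/T)^+\le e^{-\mu/T}\prod_{i\text{ heavy}}\frac1{1+r_i/T}\le\frac1{1+\mathrm{OPT}/T}.$$
By Lemma 5,
$$E\min(P,T)\ge\frac{T\cdot\mathrm{OPT}}{T+\mathrm{OPT}}.$$
Taking $T=\mathrm{OPT}$ gives (1) with $\rho=1/2$. ∎

### All downward-closed environments

Put $\eta=1-1/e$ and $f(x)=\eta(1-e^{-x})$.

**Proposition 9.** Suppose all bidders are $\eta$-light, not necessarily regular, and the optimal revenue is $\mu$. Then some threshold rule has $E\min(\mathrm{Rev},1)\ge f(\mu)$.

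*Proof.* Use the scores of Lemma 6 with $T=\eta$, $\lambda=e$ and independent uniform offsets. Put $Z_i=\psi_i/\eta$ and $Y=W(Z)=\Psi/\eta$.

By Lemmas 6(iii) and 8(a), the left side of (3) is at least $\eta E(\varphi_i/\eta-s)^+\ge E(\varphi_i-s)^+$. Lemma 7 therefore gives
$$E\min(Y,1)\ge1-e^{-\mu}.$$

By Lemma 6(i), $P\le Y$. Hence $\min(P,1)\ge PG$, where $G=1/\max(1,Y)$.

Fix the offsets and $q_{-i}$. As functions of $q_i$, the score $\psi_i$ is nonincreasing and $G$ is nondecreasing. Calibration and Chebyshev's integral inequality give
$$v_i^T(\tau_i)\int_0^{\tau_i}G\,dq_i\ \ge\ \int_0^{\tau_i}\psi_iG\,dq_i.$$
Taking expectations and summing over $i$,
$$E\min(P,1)\ge E[PG]\ge E[\Psi G]=\eta\,E\min(Y,1)\ge f(\mu).\qquad∎$$

We add the heavy bidders using two facts about $f$. First,
$$f(r)\le r/(1+r).\tag{5}$$
This holds because $\eta<2/3$ and $1-e^{-r}\le\min\{1,\frac{2r}{2+r}\}\le\frac32\cdot\frac r{1+r}$.

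Second, if $p\ge\eta$, $a\in[0,1]$ and $ap\ge f(r)$, then for all $x\ge0$,
$$ap+(1-a)f(x)\ \ge\ f(x)+ap\,e^{-x}\ \ge\ f(x+r).\tag{6}$$
Here we used $p-f(x)\ge pe^{-x}$ and $f(x+r)=f(x)+e^{-x}f(r)$.

Now scale so that $\mathrm{OPT}=1$, and take $T=\eta$. Offer each heavy bidder in turn the price $p_i=\min(p_i^*,1)$. If one accepts, serve only her. If all decline, run Proposition 9 on the light bidders. This mechanism is truthful.

Let $a_i$ be the probability that heavy bidder $i$ accepts her offer. If $p_i=p_i^*$, then $a_ip_i\ge r_i$. If $p_i=1$, then $a_ip_i\ge r_i/(1+r_i)$ by Lemma 8(b). In both cases $a_ip_i\ge f(r_i)$ by (5). Backward induction with (6), followed by (4), gives
$$E\min(\mathrm{Rev},1)\ge f\Big(\mu+\sum_{i\text{ heavy}}r_i\Big)\ge f(1)=(1-1/e)^2.\qquad∎$$

## 5. Proof of Theorem 2

Scale so that $B=1$. We use the Efron–Stein inequality in this form: if $U$ is a function of independent variables and $U^j$ does not depend on the $j$th, then $\operatorname{Var}U\le\sum_jE(U-U^j)^2$.

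**(a)** Use the scores $\varphi_i$. Deleting bidder $j$ lowers $\Psi$ by at most $\varphi_j\le1$, and only if she is selected. So $\operatorname{Var}\Psi\le E\Psi=\mathrm{OPT}$, and $E(\mathrm{OPT}-\Psi)^+\le\frac12\sqrt{\mathrm{OPT}}$. Apply Lemma 5 and (1).

**(b)** Now $W(z)=\max_{x\in K}z\cdot x$. We may assume $\mathrm{OPT}>1$. Put $\delta=\mathrm{OPT}^{-1/4}$, and take the scores of Lemma 6 with $T=1$ and $\lambda=1/(1-\delta)$.

In each coordinate, $W$ is a constant plus a positive mixture of functions $(z-c)^+$. Also $(1-\delta)(z-c)^+\ge((1-\delta)z-c)^+$. Replacing coordinates one at a time and using Lemma 6(ii) gives
$$(1-\delta)\mathrm{OPT}\le E\,W(\psi)\le\mathrm{OPT}.\tag{7}$$

**The mechanism.** Choose the $x\in K$ that maximizes
$$F(x)=\sum_i\psi_i\,(x_i-\delta x_i^2/2),$$
with $x_i=0$ when $\psi_i=0$. This maximizer is unique. Comparing optimality at two values of $\psi_i$ shows that $x_i$ is nondecreasing in $\psi_i$. Charge the usual Myerson payments $p_i$, which make the mechanism truthful.

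**Stability.** Let $U=F(x)$. Let $F^j,x^j,U^j$ be the same objects with $\psi_j$ replaced by $0$. Then $F^j(x)\le U^j\le U\le F^j(x)+\psi_jx_j$. Expanding the quadratic $F^j$ at its maximizer $x^j$ gives
$$\frac\delta2\sum_{i\ne j}\psi_i(x_i-x_i^j)^2\le U^j-F^j(x)\le\psi_jx_j.\tag{8}$$
Efron–Stein and (7) also give
$$\operatorname{Var}U\le\mathrm{OPT},\qquad(1-\tfrac32\delta)\mathrm{OPT}\le EU\le\mathrm{OPT}.\tag{9}$$

**One bidder's payment.** Number the positive steps of her score $1,2,\dots$ from right to left. Let $b(\ell)$ be the price at the right endpoint of step $\ell$, and let step $0$ have $b=\psi=0$. Calibration and Lemma 6(i) give $\delta b\le\psi\le b\le1$.

For a bounded function $g$ of the step with $g(0)=0$, define
$$(Ig)(\ell)=\sum_{1\le m<\ell}\big(b(m+1)-b(m)\big)g(m),\qquad Lg=(b-\psi)g-Ig.$$
With the other bids fixed, her payment is $bx_i-Ix_i$. So $D_i:=p_i-\psi_ix_i$ equals $Lx_i$.

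Calibration gives $E[Ig]=E[(b-\psi)g]$ for $g=\mathbf 1_{\{\ell\ge m\}}$. By linearity and dominated convergence this holds for all bounded $g$, so $E[Lg]=0$.The weights in $I$ sum to at most $1$, so $(Ig)^2\le I(g^2)$. Therefore
$$E(Lg)^2\le2E[(b-\psi)g^2]+2E[I(g^2)]=4E[(b-\psi)g^2]\le\frac4\delta E[\psi g^2].\tag{10}$$

**Correlations between payments.** For $j\ne i$, let $D_i^j=Lx_i^j$, with $L$ acting on bidder $i$'s step. Both $D_i$ and $D_i^j$ have mean zero over $q_i$, and $D_i^j$ does not depend on $q_j$. Thus $D_i^jD_j$, $D_iD_j^i$ and $D_i^jD_j^i$ all have mean zero, and
$$E[D_iD_j]=E[(D_i-D_i^j)(D_j-D_j^i)].$$
This is a discrete analogue of the second-order Stein identity.

Put $D=\sum_iD_i$. The arithmetic–geometric mean inequality, followed by (10), (8) and (7), gives
$$ED^2\le\sum_iED_i^2+\sum_{i\ne j}E(D_i-D_i^j)^2\le\frac4\delta\Big(1+\frac2\delta\Big)E\sum_j\psi_jx_j\le\frac{12\,\mathrm{OPT}}{\delta^2}.$$

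Finally, $\mathrm{Rev}\ge U+D$ and $ED=0$. With (9),
$$E(\mathrm{OPT}-\mathrm{Rev})^+\le\tfrac32\delta\,\mathrm{OPT}+\tfrac12\sqrt{\mathrm{OPT}}+\frac{\sqrt{3\,\mathrm{OPT}}}{\delta}\le4\,\mathrm{OPT}^{3/4}.$$
Apply (1). ∎

## 6. Proof of Theorem 3

The idea is visible with two items. Suppose the third-highest value lies in a narrow band around $s$ and the other two are above the band. VCG charges both winners that third value, so their payments move together.

Instead, treat bids inside the band as tied, and break ties among the three bidders cyclically, as in rock–paper–scissors. One winner then pays the bottom of the band and the other pays the top. Revenue is exactly $2s$.

### 6.1 The mechanism

Let values be uniform, so $v(q)=1-q$. Fix $0<\alpha<\beta<1$. Call a bidder *high* if $q_i<\alpha$, *middle* if $\alpha\le q_i<\beta$, and *low* otherwise. Let $H$ be the set of high bidders and $A$ the set of non-low bidders, with sizes $h$ and $a$.

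**Claim.** For each set $A$ with $a>k$, we can assign to each $H\subset A$ with $h<k$ a set $\pi_A(H)\subseteq A\setminus H$ of size $k-h$, with the following property. For each $H\subset A$ with $1\le h\le k$, the number of $i\in H$ with $i\in\pi_A(H-i)$ is $\lfloor d\rfloor$ or $\lceil d\rceil$, where
$$d=\frac{h(k-h+1)}{a-h+1}.$$
Its average over sets $H$ of size $h$ is exactly $d$.

*Proof.* Consider the bipartite inclusion graph between subsets of $A$ of sizes $h-1$ and $h$. Give every edge weight $(k-h+1)/(a-h+1)$. The weighted degrees on the two sides are $k-h+1$ and $d$.

By integrality of network flows, some subgraph has degrees exactly $k-h+1$ on the first side and $\lfloor d\rfloor$ or $\lceil d\rceil$ on the second. Its edges define $\pi_A$, and counting them gives the average. ∎

This use of flows follows the hat-guessing derandomization of auctions in [AFGHIS].

The mechanism serves $H\cup\pi_A(H)$ if $h<k<a$, and otherwise serves the $k$ highest bidders.

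To check truthfulness, suppose the bidders other than $i$ include $h'$ high and $a'$ non-low bidders.

- If $h'\ge k$ or $a'<k$, her allocation is the VCG allocation at every bid.
- Otherwise she loses when low and wins when high. Her allocation is constant across middle bids.

So the allocation is monotone, and we charge threshold prices.

The revenue equals that of VCG unless $h\le k<a$, that is, unless the $(k+1)$st bidder is middle. In that case all $k$ winners pay $1-\alpha$ or $1-\beta$. The number paying the higher price $1-\alpha$ is $h-\lfloor d\rfloor$ or $h-\lceil d\rceil$.

We use $u(x)=\min(x,t)$ with $t=k\big(1-\frac{\alpha+\beta}2\big)$. Higher expected utility then means lower *shortfall* $E(t-\mathrm{Rev})^+$.

### 6.2 Lower bound for fixed $k\ge2$

Let $\alpha=(1-\varepsilon)/n$, $\beta=(1+\varepsilon)/n$ and $\delta=\varepsilon/n$. Let $\mathcal E$ be the event that exactly $k$ bidders are high and exactly one is middle.

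Conditional on $\mathcal E$, the shortfall of VCG is $k\delta/4$. For our mechanism, $d=k/2$. Its revenue is exactly $t$ if $k$ is even, and is $t\pm\delta$ with equal probabilities if $k$ is odd. For every $k\ge2$, the conditional gain over VCG is at least $\delta/4$.

Outside $\mathcal E$, the revenues can differ only if there are at least two middle bidders. This has probability at most $2\varepsilon^2$, and the difference is at most $2k\delta$. The total gain is therefore at least
$$\delta\big(\Pr[\mathcal E]/4-4k\varepsilon^2\big).$$
As $n\to\infty$, $\Pr[\mathcal E]\to2\varepsilon(1-\varepsilon)^ke^{-1-\varepsilon}/k!$. For a small fixed $\varepsilon$, the gain is thus at least $\gamma_k/n$ for all large $n$, where $\gamma_k>0$.

Adding $j$ bidders never lowers VCG revenue, and raises its mean by
$$k(k+1)\Big(\frac1{n+1}-\frac1{n+j+1}\Big)\le\frac{k(k+1)j}{n^2}.$$
Since $u$ is 1-Lipschitz, VCG needs $j\ge\gamma_kn/(k(k+1))$ to catch up. This already disproves the conjecture for every $k\ge2$.

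### 6.3 A constant independent of $k$

Let $k\ge25$, and suppose $\omega=k/n$ is below a sufficiently small absolute constant. Take $\alpha=3.9\omega$ and $\beta=4.1\omega$, and let $m=a-h$ be the number of middle bidders.

We claim that $\mathrm{Rev}\ge t$ whenever
$$h\ge0.9k\quad\text{and}\quad h+0.4m\ge k+1.\tag{11}$$
This is clear if $h>k$. Otherwise (11) gives $a-k\ge0.6(m+1)$. The number of winners paying the higher price is then at least
$$h-d-1=\frac{h(a-k)}{m+1}-1\ge0.54k-1\ge k/2,$$
which proves the claim.

By independence,
$$E4^{-h}\le e^{-2.925k},\qquad E4^{-h-0.4m}\le e^{-2.925k-0.2(1-4^{-0.4})k}\le e^{-3.01k}.$$
By Markov's inequality, (11) fails with probability at most
$$4^{0.9k}e^{-2.925k}+4^{k+1}e^{-3.01k}\le5\cdot4^ke^{-3.01k}.$$

Let $Q$ be the $(k+1)$st smallest quantile. Always $\mathrm{Rev}\ge k(1-\max(Q,\beta))$. The same Markov bound gives $\Pr[Q>q]\le4^ke^{-3nq/4}$, so $E(Q-\beta)^+\le\frac4{3n}4^ke^{-3.075k}$. Our shortfall is therefore at most
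$$0.1k\omega\Pr[(11)\text{ fails}]+kE(Q-\beta)^+\le k\omega\,4^ke^{-3.01k}.\tag{12}$$

Now consider VCG with $N=\lfloor1.001n\rfloor$ bidders, and put $p=4.001\omega$. If exactly $k$ quantiles are below $p$, its revenue is at most $t-0.001k\omega$. For small $\omega$, this event has probability at least
$$\frac{((N-k)p)^k}{k!}e^{-Np/(1-p)}\ge\frac{(4k)^k}{k!}e^{-4.006k}\ge\frac{4^ke^{-3.006k}}{e\sqrt k},$$
using $k!\le e\sqrt k\,(k/e)^k$.

So the shortfall of VCG exceeds (12) for all $k\ge k_0$, where $k_0$ is an absolute constant. Section 6.2 covers the finitely many smaller $k$. Hence there are absolute constants $c,C>0$ such that uniform values force $\Delta(n,k)\ge cn$ whenever $n\ge Ck$.

For $n<Ck$, it suffices to use the familiar risk-neutral bound $\Delta(n,k)\ge k$. To verify it, take $R(q)=q^z-q$ with $0<z<1$. Since $v(q)\le1/q-1$, VCG with $N\ge k$ bidders earns at most $N-k$ in expectation. Posting the price $v(q)$ to $n$ bidders earns at least $n(1-q)^{n-1}R(q)$. This tends to $n$ as $z\to0$ and then $q\to0$. So $N\ge n+k$ is necessary.

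### 6.4 Upper bound

Every utility is an increasing limit of nonnegative combinations of the functions $\min(x,t)$, so it suffices to treat these.

Let $N=12n$ and $q_0=k/(3n)$. Let $Q_1$ be the smallest of $n$ quantiles, and let $Q'$ be the $(k+1)$st smallest of $N$. VCG with $N$ bidders earns $kv(Q')$.

The variable $-\ln(1-Q')$ is a sum of $k+1$ independent exponentials, each of rate at least $11n$. For $q\ge q_0$ and $x=-\ln(1-q)\ge q_0$, Markov's inequality gives
$$\Pr[Q'>q]\le2^{k+1}e^{-5.5nx}\le e^{-nx}=\Pr[Q_1>q],\tag{13}$$
because $4.5nx\ge1.5k\ge(k+1)\ln2$.

Fix a truthful mechanism with $n$ bidders. Its revenue is at most $kv(Q_1)$. If $t\le kv(q_0)$, the desired comparison follows directly from (13).

Suppose $t>kv(q_0)$. Let $b+sq$ be a supporting line of $R$ at $q_0$, so $b\ge0$. Writing $\bar q=\max(q,q_0)$, define
$$w(q)=v(\bar q)-b(1/\bar q-1).$$
For $q\ge q_0$, we have $w(q)=s+b-(b+sq-R(q))/q$. The last numerator is convex and nonnegative, and vanishes at $q_0$. So $w$ is nonincreasing, and $w\ge w(1)=v(1)\ge0$. The supporting line also gives $v(q)\le w(q)+b/q$ for all $q$.

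Given the other bids, a bidder who wins with probability $\tau$ pays at most $v(\tau)\le w(q_i)+b/\tau$ when she wins. There are at most $k$ winners, so
$$E\,\mathrm{Rev}\le kE\,w(Q_1)+bn.$$

Since $w$ is constant below $q_0$, (13) gives $Ew(Q')\ge Ew(Q_1)$. Also
$$E\max(Q',q_0)\le\frac{k+1}{N+1}+q_0\le\frac k{2n}.$$
By Jensen's inequality and $k\le n$,
$$E\min(kv(Q'),t)\ge kE\,v(\max(Q',q_0))\ge kE\,w(Q_1)+b(2n-k)\ge E\,\mathrm{Rev}.$$
Thus $\Delta(n,k)\le11n$. ∎

## 7. Proof of Theorem 4

**Existence of $T^*$.** The ratio $M(T)/u(T)$ is the optimal revenue for the values $\min\{u(V_i)/u(T),V_i/T\}$. Raising $T$ to $T'$ multiplies each value by a factor in $[T/T',1]$, so the ratio is continuous. It is at most $\mathrm{OPT}/T$, and a single posted price shows that it tends to infinity as $T\to0$. So it equals $1$ at some $T^*$.

Write $T=T^*$, and scale $u$ so that $u(T)=M(T)=1$.

**Upper bound.** The function $u_T$ is concave, hence subadditive, and $u\le1+u_T$. Therefore
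$$u(\mathrm{Rev})\le1+\sum_iu_T(p_i).$$
Use the same allocation rule, as a function of quantiles, for the values $z_i=u_T(V_i)$. Its threshold prices are at least $u_T(p_i)$. So the sum has expectation at most $M(T)=1$.

**Lower bound.** Conversely, any threshold rule for the $z_i$ can be run on the original values with the same quantile thresholds. Its actual prices $p_i$ satisfy
$$u(\mathrm{Rev})\ge\max\Big\{\min\Big(\sum_iu_T(p_i),1\Big),\ \max_iu_T(p_i)\Big\}.\tag{14}$$

Let $\mu$ be the optimal revenue for the values $\min(z_i,\eta)$, and let $r_i=\sup_{p>\eta}p\Pr[z_i\ge p]$. Splitting prices at $\eta$ gives $1\le\mu+\sum_ir_i$.

If $\mu\ge1/2$, apply Proposition 9 to the capped values. The first term of (14) gives utility at least $f(1/2)$.

Otherwise $\sum_ir_i>1/2$. Choose prices above $\eta$ whose one-bidder revenues sum to at least $1/2$, and offer them in turn until one is accepted. By (5), (6) and the second term of (14), the utility is again at least $f(1/2)$.

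Since $f(1/2)>0.24$, the theorem follows. ∎

## 8. What remains open

- Outside matroids, the best universal ratio lies between $(1-1/e)^2$ and $1/2$. I have not determined it.
- For indivisible goods outside matroids, Theorem 2 uses lotteries. I do not know whether they are necessary.
- Theorem 4 determines the optimum for a known utility only up to a constant factor. The exact characterization requested in [SY] remains open.
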